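\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\ty}{\tilde y}

\begin{document}
\title{Directional Error Control of the Step-Down Tukey Procedure With Application to Confidence Intervals for Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Step-down range tests detect more differences among Gaussian means than Tukey's honest significant difference test (HSD), but they can be used for ranking only if the directions of these differences can be trusted. Whether they can is a question that goes back to Welsch (1977). We answer it for independent observations with a common known variance. For any number $n\geq4$ of means, any configuration of the means and any $\alpha\leq0.05$, the step-down Tukey procedure with Ryan's levels $p\alpha/n$ makes a type I or type III error with probability at most $\alpha$. The bound is attained. It yields simultaneous confidence intervals for ranks which allow for ties and are always contained in those given by Tukey's HSD. The result remains exact with an estimated variance when the degrees of freedom are large enough. We also show that the REGWQ variant controls type III errors at level $\alpha$ when $n\geq40$.
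\end{abstract}

\section{Introduction}
A ranking of hospitals or schools is a collection of directional statements of the form ``$i$ performs better than $j$''. A procedure which makes such statements with a controlled probability of any mistake gives simultaneous confidence intervals (CIs) for the ranks. Al Mohamad, Goeman and van Zwet (2018) obtained CIs in this way from Tukey's HSD (Tukey, 1953); see Klein et al.\ (2020) for a related construction.

The classical improvement of the HSD is the step-down Tukey procedure, which compares a stretch of $p$ ordered observations with a quantile of the range of $p$ variables instead of $n$ variables. It was developed by Ryan (1960), Einot and Gabriel (1975) and Welsch (1977); see Hochberg and Tamhane (1987) or Hemerik (2026). It controls the familywise error rate (FWER) for hypotheses of equality. This says nothing about type III errors, in which a real difference is declared with the wrong sign. Al Mohamad et al.\ (2018), referring to Welsch (1977), point out that protection against these errors has never been proved, and they discard the procedure for that reason.

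Directional control does not follow from FWER control in general. Shaffer (1980) gave a counterexample for step-down tests, together with a positive result for independent statistics which was extended by Finner (1999); see also Guo and Romano (2015). Pairwise differences are far from independent. The closest results that we know of concern three means (Hayter and Hsu, 1994; Finner, 1999), and we know of no finite-sample result for the step-down Tukey with four or more. Work on ranks has avoided the question. Al Mohamad et al.\ (2017) and Mogstad et al.\ (2024) test the $n(n-1)$ one-sided hypotheses sequentially. Half of these can never be rejected, so their critical values always account for at least $n(n-1)/2$ comparisons. Al Mohamad et al.\ (2021) use the partitioning principle, at a much higher computational cost.

We prove that the step-down Tukey controls type I and type III errors jointly, for every $n\geq4$ and every $\alpha\leq0.05$, when the variance is common and known. Ryan's proof of FWER control gives each block of $m$ tied means a budget of $m\alpha/n$, and an isolated block spends all of it. We show that the same budget also pays for directional errors. The neighbours of a block create new errors, but they also lengthen its stretches and thereby raise its critical values. The second effect always outweighs the first.

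Section \ref{sec:context} fixes the notation. Section \ref{sec:main} states the main theorem and its consequences for ranks. Section \ref{sec:bound} divides the proof into four propositions, and Section \ref{sec:disc} discusses what remains open. All proofs are given in the supplementary material at the end.

\section{Context and Objective}\label{sec:context}
We observe independent variables $y_i\sim\mathcal N(\mu_i,\sigma^2)$, $i=1,\dots,n$. Except in Section \ref{sub:var}, $\sigma$ is known. We always scale it to $1$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bP=1-\Phi$.

\begin{definition}[false declarations]
A declaration ``$\mu_i>\mu_j$'' is false if $\mu_i\leq\mu_j$. It is a type I error if $\mu_i=\mu_j$ and a type III error if $\mu_i<\mu_j$. The directional FWER is the probability of at least one false declaration.
\end{definition}

Following Al Mohamad et al.\ (2018), the set-rank of $\mu_i$ is $[l_i,u_i]$, where $l_i=1+\#\{j:\mu_j<\mu_i\}$ and $u_i=n-\#\{j:\mu_j>\mu_i\}$. Any set of declarations gives the bounds
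\begin{equation}\label{eq:CI}
L_i=1+\#\{j:\mu_i>\mu_j\text{ is declared}\},\qquad U_i=n-\#\{j:\mu_j>\mu_i\text{ is declared}\}.
\end{equation}
If no declaration is false, then $[l_i,u_i]\subseteq[L_i,U_i]$ for all $i$. Our objective is therefore to bound the directional FWER uniformly over $\mu\in\mathbb R^n$.

\section{Simultaneous Confidence Intervals for Ranks Using the Step-Down Tukey}\label{sec:main}
\subsection{The main result}
A \emph{stretch} is the set of all observations lying in some interval.

\begin{definition}[step-down Tukey]
Given critical values $d_2,\dots,d_n$, declare $\mu_i>\mu_j$ if $y_i>y_j$ and every stretch containing $y_i$ and $y_j$ has range greater than $d_p$, where $p$ is the size of that stretch.
\end{definition}

Let $T_p(c)$ be the probability that the range of $p$ independent standard normal variables exceeds $c$. Put $\gamma=\alpha/n$. Ryan's levels correspond to the critical values $c_p$ defined by
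\begin{equation}\label{eq:cp}
T_p(c_p)=p\gamma,\qquad p=2,\dots,n.
\end{equation}

\begin{theorem}\label{thm}
Let $n\geq4$, $\alpha\leq0.052$, and $d_p\geq c_p$ for all $p$. For every $\mu\in\mathbb R^n$, the directional FWER of the step-down Tukey is at most $\alpha$. It equals $\alpha$ if $d_n=c_n$ and all the means are equal.
\end{theorem}

\begin{proposition}\label{prop:CI}
Let $n\geq4$, $\alpha\leq0.052$ and $d_p=c_p$. The intervals \eqref{eq:CI} cover all the set-ranks with probability at least $1-\alpha$. For every sample, they are contained in the intervals given by Tukey's HSD at the same level.
\end{proposition}

For example, take $n=4$, $\alpha=0.05$ and $y=(0,\,3.4,\,20,\,23.4)$. Tukey's HSD compares every difference with $c_4=3.63$ and returns $[1,2],[1,2],[3,4],[3,4]$. Since $c_2=3.17$, the step-down procedure determines all four ranks. The gap between the critical values persists for large $n$. Bonferroni's inequality gives $c_p\leq2\sqrt{\log(n(p-1)/\alpha)}$, whereas $c_n\sim2\sqrt{2\log n}$.

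\subsection{The REGWQ variant}
The REGWQ uses slightly higher levels: $T_p(d_p)=1-(1-\alpha)^{p/n}$ for $p\leq n-2$, and $T_p(d_p)=\alpha$ for $p=n-1,n$. The $d_p$ may then be raised to make them monotone.

\begin{proposition}\label{prop:regwq}
Let $n\geq40$ and $\alpha\leq0.05$. For every $\mu$, the REGWQ makes a type III error with probability at most $\alpha$, and its directional FWER is at most $1.026\,\alpha$. In particular, if the means have no ties, its intervals \eqref{eq:CI} have joint level at least $1-\alpha$.
\end{proposition}

\subsection{The case of an estimated variance}\label{sub:var}
Let $\hat\sigma$ be independent of $y$, with $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$. Let $c_p^\nu$ be the upper $p\alpha/n$ quantile of the Studentized range of $p$ means on $\nu$ degrees of freedom.

\begin{proposition}\label{prop:var}
For each $n\geq4$ and $\alpha\leq0.052$ there is a finite $\nu_0$ with the following property. For all $\nu\geq\nu_0$ and all $\mu,\sigma$, the procedure with $d_p=\hat\sigma c_p^\nu$ has directional FWER at most $\alpha$.
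\end{proposition}

\section{Bounding the Error at an Arbitrary Configuration}\label{sec:bound}
In Sections \ref{sub:charge} and \ref{sub:reduce}, $0\leq c_2\leq\dots\leq c_n$ are arbitrary constants, $c_{n+1}=c_n$, and $d_p\geq c_p$. We use only two properties of the procedure, both immediate from its definition.
\begin{itemize}
\item[(P1)] If $\mu_i>\mu_j$ is declared, $y_{i'}\geq y_i$ and $y_{j'}\leq y_j$, then $\mu_{i'}>\mu_{j'}$ is declared.
\item[(P2)] If an interval contains a declared pair and at least $p\geq2$ observations in all, then its length exceeds $c_p$.
\end{itemize}

\subsection{Charging an error to one block}\label{sub:charge}
A \emph{block} is a maximal set $B$ of indices with a common mean $\theta$. It may be a singleton. Let $A_B^+$ be the event that the two observations
\[\max_{l\in B}y_l\;>\;\min_{l:\,\mu_l\geq\theta}y_l\]
form a declared pair whose midpoint is at least $\theta$. Symmetrically, let $A_B^-$ be the event that $\max_{l:\,\mu_l\leq\theta}y_l>\min_{l\in B}y_l$ form a declared pair whose midpoint is at most $\theta$.

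\begin{proposition}\label{prop:charge}
If some declaration is false, then $A_B^+\cup A_B^-$ occurs for some block $B$.
\end{proposition}

It therefore suffices to show that $\PP(A_B^+)+\PP(A_B^-)\leq|B|\gamma$.

\subsection{Reduction to finitely many null problems}\label{sub:reduce}
Write $\PP_p$ and $\EE_p$ for a sample of $p\geq2$ independent standard normal variables, with maximum $a$ and minimum $b$. Put
\[w=a-b,\qquad z=(a+b)/2,\qquad U=\bP(a),\qquad V=\Phi(b),\qquad W=U+V.\]
Given this sample, let $X$ be binomial with parameters $k$ and $(1-2V)_+$. For integers $m\geq1$ and $h,k\geq0$ with $m+h+k\leq n$, and with $p=m+h-r$ in each summand, define
\begin{align*}
\Psi(m,h,k)&=\sum_{0\leq r\leq h,\ p\geq2}\binom hr\frac mp\,\EE_p\!\left[(2U)^r\,\mathbf 1\{z>0,\ w>c_{p+X}\}\right],\\
\Lambda(m,h)&=\sum_{0\leq r\leq h}\binom hr\,m\,2^{1-p}\int_{c_{p+1}}^\infty\varphi(t)\,(2\bP(t))^r\,dt.
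\end{align*}
For $m\geq2$, also define
\[D(m)=\PP_m\big(z>0,\ \max(c_m,3)<w\leq c_{m+1}\big)-\bP(c_{m+1}),\qquad\omega_m(f)=(2\bP(f))^{m-2}e^{-f^2},\]
with $\omega_m(\infty)=0$.

The idea is to represent each observation outside $B$ either as ``near'', in which case it is a null variable up to a favourable change of sign, or as ``far''. The integers $h$ and $k$ count the near observations whose means are above and below $B$.

\begin{proposition}\label{prop:reduce}
Let $B$ be a block of size $m$. On an enlarged probability space there is a $\sigma$-field $\mathcal G$, constructed without reference to the critical values, and $\mathcal G$-measurable $h,k\geq0$ and $f^+,f^-\in(0,\infty]$, with $m+h+k\leq n$ and $f^\pm=\infty$ if $m=n$, such that
\begin{itemize}
\item[(a)] $\PP(A_B^+\mid\mathcal G)\leq\Psi(m,h,k)+\Lambda(m,h)$ and $\PP(A_B^-\mid\mathcal G)\leq\Psi(m,k,h)+\Lambda(m,k)$;
\item[(b)] if $m\geq2$ and $h=k=0$, then $\PP(A_B^\pm\mid\mathcal G)\leq\frac12T_m(c_m)-\omega_m(f^\pm)D(m)$.
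\end{itemize}
\end{proposition}

The unknown means do not appear in $\Psi$, $\Lambda$ or $D$.

\subsection{The null problems at Ryan's levels}
From now on $n\geq4$, $\alpha\leq0.052$, and the $c_p$ are given by \eqref{eq:cp}. Thus $\gamma\leq0.013$. For $2\leq p\leq N$, let
\[g(p,N)=\prod_{j=p}^{N-1}\frac{j-1}{j-0.6}.\]

\begin{proposition}\label{prop:range}
Let $2\leq p\leq N\leq n$.
\begin{itemize}
\item[(a)] We have $3.14<c_2<\dots<c_n$, $\ \bP(c_2)\leq0.065\gamma$, $\ \bP(c_3)\leq0.0264\gamma$, and
\[T_p(c_N)\leq p\gamma\,g(p,N).\]
\item[(b)] For $r\geq1$,
\[\EE_p\left[(2U)^r\mid z>0,\ w>c_p\right]\leq\frac2{(r+1)(r+2)}\left(\frac{8\gamma}{3(p-1)}\right)^{r/2}.\]
\item[(c)] Under $\PP_p$, the law of $V$ given $w$ and $z>0$ is stochastically decreasing in $w$. Its mean is at most $3/16$ when $w\geq3.14$.
\end{itemize}
\end{proposition}

Part (a) measures the protection given by extra observations in a stretch. Part (b) bounds the cost of neighbours that are more extreme than the block. Part (c) shows that neighbours fall inside the stretch often enough. Together they give the inequalities we need.

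\begin{proposition}\label{prop:block}
We have $D(m)>0$ for $2\leq m<n$. If $m=1$ or $h+k\geq1$, then
\begin{equation}\label{eq:block}
\Psi(m,h,k)+\Lambda(m,h)+\Psi(m,k,h)+\Lambda(m,k)<m\gamma.
\end{equation}
If $m=1$ and $n\geq40$, the left side is at most $0.97\gamma$.
\end{proposition}

\section{Discussion}\label{sec:disc}
At the conventional levels of $5\%$ and below, the directions reported by the step-down Tukey with Ryan's levels need no further correction. When the standard errors are equal, this procedure can replace Tukey's HSD in the construction of simultaneous CIs for ranks without ever lengthening an interval.

The result has limits. We have not treated unequal variances or levels above $0.052$, and the threshold $\nu_0$ in Proposition \ref{prop:var} is not explicit. For the REGWQ we need $n\geq40$, and for type I and type III errors together we obtain $1.026\,\alpha$ rather than $\alpha$.

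The restrictions on $\alpha$ and $\nu$ enter only through Propositions \ref{prop:range} and \ref{prop:block}. For any $n$, $\alpha$ and $\nu$ with nondecreasing critical values, Propositions \ref{prop:charge} and \ref{prop:reduce} give a sufficient condition for directional control that consists of $O(n^3)$ inequalities between null integrals. These could be checked numerically in other cases, which we have not done.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\section{Proofs}
We use standard facts on likelihood ratio ordering and sign changes (Karlin, 1968). The numerical values of $\bP$ can be read from a normal table.

\subsection{Proof of Proposition \ref{prop:charge}}
Among the false declarations $\mu_i>\mu_j$, choose one that maximizes $y_i-y_j$. By (P1),
\[y_j=\min_{l:\,\mu_l\geq\mu_i}y_l,\qquad y_i=\max_{l:\,\mu_l\leq\mu_j}y_l.\]
In particular $y_i$ is the maximum of its block and $y_j$ is the minimum of its block. If $(y_i+y_j)/2\geq\mu_i$, then $A_B^+$ occurs for the block of $i$. Otherwise the midpoint is less than $\mu_i\leq\mu_j$, and $A_B^-$ occurs for the block of $j$.\qed

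\subsection{Proof of Proposition \ref{prop:reduce}}
\paragraph{Near and far observations.}
Translate so that $B$ has mean $0$, and put $\ty_l=y_l$ for $l\in B$. Suppose $\mu_l=\delta>0$. Draw a standard normal $\ty_l$ and, if it is negative, reverse its sign with probability $1-e^{\delta\ty_l}$. The result has density $\varphi(y)e^{\delta y}$ for $y<0$ and $\varphi(y)(2-e^{-\delta y})$ for $y>0$. After multiplication by $e^{-\delta^2/2}$, this equals $\varphi(y-\delta)$ for $y<0$ and is at most $\varphi(y-\delta)$ for $y>0$.

We may therefore generate $y_l$ as follows. With probability $e^{-\delta^2/2}$, the index $l$ is \emph{near} and $y_l$ is the variable just described, so that $y_l\in\{\ty_l,|\ty_l|\}$. Otherwise $l$ is \emph{far}, and $y_l$ is drawn from a distribution on $(0,\infty)$. For $\mu_l<0$ we use the mirror image of this construction. All of this is done independently for different $l$.

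Let $\mathcal G$ be generated by the labels near and far and by the values of the far observations. Let $h$ and $k$ be the numbers of near indices with positive and negative means. Let $f^+$ be the smallest positive far observation and $-f^-$ the largest negative one, with $f^\pm=\infty$ if there is none. Given $\mathcal G$, the $m+h+k$ variables $\ty_l$ are independent standard normal. We condition on $\mathcal G$ from now on. By symmetry it suffices to treat $A_B^+$, and we write $f=f^+$.

\paragraph{Two cases.}
Suppose that $A_B^+$ occurs, with declared pair $a>b_0$. Since $a+b_0\geq0$, we have $a>0$, and every observation with nonnegative mean is at least $-a$. Let $C$ consist of $B$ and the near indices with positive mean and $|\ty_l|<a$. Write $|C|=p=m+h-r$. The other $r$ near indices with positive mean have $|\ty_l|>a$, and hence $y_l>a$. Consequently
\[b_0=\min\Big(f,\ \min_{l\in C}y_l\Big).\]
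Put $b=\min_{l\in C}\ty_l$. Then $a=\max_{l\in C}\ty_l$ and $a+b\geq0$. Moreover $b\leq\ty_l\leq y_l\leq a$ for all $l\in C$.

\emph{Case 1: $b\leq f$.} Then $b\leq b_0<a$, so $p\geq2$. Let $X$ be the number of near indices with negative mean and $|\ty_l|<-b$. The interval $[b,a]$ contains the declared pair, the observations of $C$, and these $X$ observations. By (P2), $a-b>c_{p+X}$. If $f<a$, the interval also contains a far observation, and $a-b>c_{p+X+1}$.

\emph{Case 2: $b>f$.} Then $b_0=f$, and $[f,a]$ contains at least $p+1$ observations. Thus $a>f+c_{p+1}$, while $\ty_l>f>0$ for all $l\in C$.

\paragraph{Proof of (a).}
Sum over the $\binom hr$ possible sets $C$ of size $p$. For a fixed $C$, condition on the order statistics of $(\ty_l)_{l\in C}$. The maximum belongs to $B$ with probability $m/p$. The $r$ other variables exceed $a$ in absolute value with probability $(2U)^r$. Independently, $X$ is binomial with parameters $k$ and $(1-2V)_+$. Hence Case 1 has probability at most $\Psi(m,h,k)$.

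In Case 2 there are $m$ choices for the index of $a$, we have $a>c_{p+1}$, and the other $p-1$ variables of $C$ are positive. Integrating over $a=t$ gives the bound $\Lambda(m,h)$.

\paragraph{Proof of (b).}
Here $C=B$ and $X=0$. The claim is clear if $f=\infty$, so let $f<\infty$. Case 1 has probability at most
\begin{equation}\label{eq:case1}
\tfrac12T_m(c_m)-\PP_m\big(z>0,\ c_m<w\leq c_{m+1},\ a>f\big).
\end{equation}
For $c\geq0$ we have $\bP(f+c)\leq e^{-f^2/2}\bP(c)$, and also $m/2\leq2^{m-2}$. So Case 2 has probability at most
\begin{equation}\label{eq:case2}
m\bP(f)^{m-1}\bP(f+c_{m+1})\leq\tfrac m2\bP(f)^{m-2}e^{-f^2}\bP(c_{m+1})\leq\omega_m(f)\bP(c_{m+1}).
\end{equation}
It remains to show that $\PP_m(a>f\mid w,\ z>0)\geq\omega_m(f)$ for $w>3$. If $f\leq w/2$, the left side is $1$. Suppose $f>w/2$. The conditional density of $z$ is proportional to $e^{-z^2}(1-W)^{m-2}$, and the integral of this function over $z>0$ is less than $1$. On the unit interval of values of $z$ for which $f<a<f+1$, we have $0<z<f$ and $b<f-2$. There
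\[1-W\geq\bP(f-2)-\bP(f)\geq2\bP(f),\]
because $\bP(f-2)/\bP(f)$ is increasing and exceeds $3$ at $f=1.5$. Integrating over this interval proves the claim. Adding \eqref{eq:case1} and \eqref{eq:case2} gives (b).\qed

\subsection{Proof of Proposition \ref{prop:range}}
Under $\PP_p$, the pair $(U,V)$ has density $p(p-1)(1-W)^{p-2}$ on the triangle $U,V>0$, $W<1$. The event $z>0$ is the event $U<V$. For $t\geq c/2$, put
\[W_c(t)=\bP(t)+\Phi(t-c).\]
This function increases from $2\bP(c/2)$ to $1$. On $\{z>0\}$,
\begin{equation}\label{eq:region}
w>c\iff a>c/2\ \text{ and }\ W<W_c(a).
\end{equation}

\paragraph{Proof of (c).}
Given $w$ and $z>0$, the density of $z$ is proportional to $e^{-z^2}(1-W)^{p-2}$. Both $V$ and $W$ increase with $z>0$, so their conditional means are largest when $p=2$. In that case $z$ is distributed as $|\zeta|$, with $\zeta\sim\mathcal N(0,1/2)$. Using also the symmetry in $z$, we obtain
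\begin{equation}\label{eq:EW}
\EE_p[W\mid w]\leq2\bP(w/\sqrt6)\leq0.2\qquad\text{for }w\geq3.14.
\end{equation}
For the same $w$, Jensen's inequality gives
\[\EE_p[V\mid w,\ z>0]\leq\EE\,\Phi(|\zeta|-1.57)\leq0.2-\EE\,\bP(|\zeta|+1.57)\leq0.2-\bP(2.135)<3/16.\]

For the monotonicity, $x=-b$ has conditional density proportional to
\[\varphi(x)\,\varphi(w-x)\,G(x,w)^{p-2}\,\mathbf 1\{x<w/2\},\qquad G(x,w)=\Phi(w-x)-\Phi(-x).\]
The derivative $\partial_w\log G=\big(\int_0^we^{(w-x)t-t^2/2}dt\big)^{-1}$ increases with $x$. So each factor is totally positive of order two in $(x,w)$. Hence $x$ is stochastically increasing in $w$, and $V$ is stochastically decreasing.

\paragraph{Proof of (a).}
We first show that
\begin{equation}\label{eq:growth}
\EE_p[W\mid w>c]\leq0.6/p\qquad\text{whenever }c\geq3.14\text{ and }T_p(c)\leq0.052.
\end{equation}
For $p=2,3$ this follows from \eqref{eq:EW}. Let $p\geq4$.

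The variable $W$ has density $\beta(x)=p(p-1)x(1-x)^{p-2}$. Given $W=x$ and $z>0$, $U$ is uniform on $(0,x/2)$. Let $\rho(x)=\PP_p(w>c\mid W=x)$. By \eqref{eq:region} and symmetry, $\rho(x)=1$ for $x<2\bP(c/2)$, while for $x=W_c(t)$ we have $\rho(x)=2\bP(t)/x$, so that
\[x^2\rho(x)=2\bP(t)^2+2\bP(t)\bP(c-t).\]
The right side decreases for $t\geq c/2$, since $\bP(t)\bP(c-t)$ is log-concave and symmetric about $c/2$.

Put $\rho_s(x)=\min(1,s^2/x^2)$. By the above, once $\rho(x)<\rho_s(x)$ holds, it holds for all larger $x$. Choose $s$ so that $\beta\rho$ and $\beta\rho_s$ have the same mass $T_p(c)$. Their difference changes sign from $+$ to $-$, so after normalization $\beta\rho$ has the smaller mean. Both the mass and the normalized mean of $\beta\rho_s$ increase with $s$, the latter by likelihood ratio ordering. It therefore suffices to check that, for $s=0.185/p$, the mass exceeds $0.052$ and the normalized mean is at most $0.6/p$.

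The mass is $p(p-1)s^2I$ and the normalized mean is $J/I$, where
\[I=\int_0^1(1-x)^{p-2}\min(x/s^2,1/x)\,dx,\qquad J=\int_0^1(1-x)^{p-2}\min(x^2/s^2,1)\,dx.\]
The harmonic numbers satisfy $H_q=\int_0^1(1-(1-x)^q)\,dx/x$ and $H_p\leq\log p+0.5773+1/(2p)$. Hence
\begin{align*}
I&\geq\frac12+\log\frac1s-H_{p-2}\geq1.61+\frac1{p-1}+\frac1{2p},\\
pJ&\leq\frac p{p-1}-\frac23\,ps(1-ps)\leq0.9+\frac1{p-1}.
\end{align*}
For $p\geq4$ the mass is thus at least $0.185^2(1.61-0.235/p)>0.052$. Also $pJ\leq0.6I$, because $0.4/(p-1)-0.3/p\leq0.066$. This proves \eqref{eq:growth}.

Write $\tau_p(c)=T_p(c)/p$. The event $w>c$ is the same region of the $(U,V)$ triangle for all $p$, so
\begin{equation}\label{eq:rec}
\frac{\tau_{p+1}(c)}{\tau_p(c)}=\frac p{p-1}\big(1-\EE_p[W\mid w>c]\big).
\end{equation}
Under the conditions of \eqref{eq:growth}, this ratio is at least $(p-0.6)/(p-1)>1$. Now
\[\tau_2(c_2)=\bP(c_2/\sqrt2)=\gamma\leq0.013<\bP(3.14/\sqrt2),\]
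so $c_2>3.14$. By induction $\tau_{p+1}(c_p)>\gamma$, that is, $c_{p+1}>c_p$. Applying \eqref{eq:rec} at $c=c_N$ to the sizes $p,\dots,N-1$ gives $\tau_p(c_N)\leq\gamma\,g(p,N)$.

Finally, $\bP(c)/\bP(c/\sqrt2)$ decreases in $c>0$. It is below $0.065$ at $c=3.14$, which bounds $\bP(c_2)$. It is below $0.0422$ at $c=2.4\sqrt2$. By \eqref{eq:EW} and \eqref{eq:rec}, $\bP(c_3/\sqrt2)\leq\gamma/1.6<\bP(2.4)$. Hence $\bP(c_3)\leq0.0422\gamma/1.6\leq0.0264\gamma$.

\paragraph{Proof of (b).}
Choose $x$ with $\PP_p(W<x)=p\gamma$. Since $W<2\bP(c_p/2)$ implies $w>c_p$, we have $x\geq2\bP(c_p/2)$. We compare the events $\{z>0,\ w>c_p\}$ and $\{z>0,\ W<x\}$, which have equal probability.

For fixed $U$, the first event requires $2U<W<W_{c_p}(a)$, and is empty if $U\geq\bP(c_p/2)$. The second requires $2U<W<x$. As $W_{c_p}(a)$ decreases with $U$, the difference of the two conditional densities of $U$ changes sign once, from $+$ to $-$. So $U$ is stochastically smaller under the first event. Under the second, $2U/W$ is uniform on $(0,1)$ and independent of $W$, and the density of $W$ is a decreasing function times $t$ on $0<t<x$. Therefore
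\[\EE_p\left[(2U)^r\mid z>0,\ w>c_p\right]\leq\frac1{r+1}\cdot\frac{2x^r}{r+2}.\]
Put $x_p^2=8\gamma/(3(p-1))$. Then $(p-1)^2x_p^2\leq\frac83(0.052)<(3/8)^2$, and
\[\PP_p(W<x_p)\geq p(p-1)\Big(\frac{x_p^2}2-\frac{(p-2)x_p^3}3\Big)\geq\frac43\,p\gamma\Big(1-\frac14\Big)=p\gamma.\]
Hence $x\leq x_p$.\qed

\subsection{Proof of Proposition \ref{prop:block}}
By Proposition \ref{prop:range}(a), for $2\leq m<n$,
\[D(m)\geq\frac{m\gamma}2\cdot\frac{0.4}{m-0.6}-0.0264\gamma>0.\]
For \eqref{eq:block}, put $P=m+h$, $Q=m+k$ and $N=m+h+k$. We measure all terms in units of $m\gamma/2$, so we must show that the total is less than $2$. If $P=1$, then $\Psi(m,h,k)=0$ and $\Lambda(m,h)=\bP(c_2)$ is at most $0.13$ units. In Steps 1--3 we assume $P\geq2$.

\paragraph{Step 1: the term $r=0$ of $\Psi$.}
Let $X_0$ have the law of $X$ given $z>0$ and $w=c_P$. By Proposition \ref{prop:range}(c), $\EE X_0\geq5k/8$, and for $w>c_P$ the conditional law of $X$ is stochastically larger than that of $X_0$. The sign of $z$ is independent of $w$. So the term $r=0$ is at most
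\[\frac m{2P}\,\EE\,T_P(c_{P+X_0})\leq\frac{m\gamma}2\,\EE\,g(P,P+X_0).\]
The function $j\mapsto g(P,j)$ is convex, because its decrements $0.4\,g(P,j)/(j-0.6)$ decrease. Since $0\leq X_0\leq k$, the term is at most $1-\frac58\big(1-g(P,N)\big)$ units.

We need two bounds on $g$:
\begin{equation}\label{eq:g}
g(P,N)\leq\Big(\frac{P-1}{N-1}\Big)^{0.4},\qquad g(P,N)\leq1-\frac{0.4\,(N-P)}{N-1.6}.
\end{equation}
The first follows from $(1+1/(j-1))^{0.4}\leq1+0.4/(j-1)$. The second follows by downward induction on $P$. Indeed, with $M=N-1.6$ and $k=N-P$, we have $g(P-1,N)=g(P,N)(1-0.4/(M-k))$ and
\[\Big(1-\frac{0.4k}M\Big)\Big(1-\frac{0.4}{M-k}\Big)\leq1-\frac{0.4(k+1)}M.\]

\paragraph{Step 2: the terms $r\geq1$ of $\Psi$.}
There are none if $P=2$. Let $P\geq3$, and put $j=P-r-1\geq1$. By Proposition \ref{prop:range}(b) and $c_{p+X}\geq c_p$, the $r$th term is at most
\[\frac2{(r+1)(r+2)}\binom hr\Big(\frac{8\gamma}{3j}\Big)^{r/2}\quad\text{units}.\]
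For $1\leq i\leq r$, let $h_i=h-r+i$. Then $m-2+h_i=j+i-1\leq ij$, so
\[\frac{h_i}{\sqrt j}\leq\frac{\sqrt i\,h_i}{\sqrt{m-2+h_i}}\leq\frac{\sqrt i\,h}{\sqrt{P-2}}.\]
Here we used that $x/\sqrt{m-2+x}$ increases for $x>0$ if $m\geq2$, and for $x\geq2$ if $m=1$, in which case $h_i\geq2$. As $\binom hr=\prod_ih_i/r!$, the terms $r\geq1$ add up to at most
\[\sum_{r\geq1}\frac{2\xi^r}{(r+1)(r+2)\sqrt{r!}},\qquad\xi=h\sqrt{\frac{8\gamma}{3(P-2)}}.\]
Since $h^2/(P-2)\leq P+1\leq5n/4$, we have $\xi\leq0.417$, and the series is at most $0.391\xi$. Using $\gamma\leq0.052/n$, it is at most
\[e(h):=\frac{0.146\,h}{\sqrt{n(m+h-2)}}\leq0.17.\]
We set $e(h)=0$ when $m+h=2$.

\paragraph{Step 3: the term $\Lambda$.}
By the binomial theorem, the summands with $p\geq2$ add up to at most $m2^{1-m}\bP(c_3)\big(\frac12+2\bP(c_3)\big)^h$. This is at most $0.0264\cdot2^{2-m}\,0.501^h$ units. If $m=1$, the summand with $p=1$ adds at most $0.13\cdot0.002^h$ units. In all cases with $P\geq2$, $\Lambda(m,h)$ is at most $0.027\cdot0.51^{P-2}$ units.

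\paragraph{Step 4: adding the two sides.}
If $m=1$ and $\min(h,k)=0$, the total is at most $0.13+1+0.17+0.027<1.4$. In the remaining cases $P,Q\geq2$, and the total is at most $2-\mathrm{Gain}+\mathrm{Loss}$, where
\begin{align*}
\mathrm{Gain}&=\tfrac58\big(2-g(P,N)-g(Q,N)\big),\\
\mathrm{Loss}&=e(h)+e(k)+0.027\big(0.51^{P-2}+0.51^{Q-2}\big).
\end{align*}

\emph{Suppose $m=1$ and $h,k\geq1$.} Then $(P-1)+(Q-1)=N-1$. The first bound in \eqref{eq:g} and concavity give $\mathrm{Gain}\geq\frac58(2-2^{0.6})>0.302$. If $\min(h,k)=1$, then $\mathrm{Loss}\leq0.17+0.054=0.224$. Otherwise $n\geq N\geq5$, and $h^2/(h-1)\leq h+2$ gives
\[\mathrm{Loss}\leq0.146\sqrt{2(N+3)/n}+0.0276.\]
This is below $0.29$ for all $n\geq5$, and below $0.242$ for $n\geq40$. So the total is less than $2$, and it is at most $1.94$ when $n\geq40$. This also proves the last assertion of the proposition.

\emph{Suppose $m\geq2$ and $s=h+k\geq1$.} Put $v=s/(N-1.6)$. The second bound in \eqref{eq:g} gives $\mathrm{Gain}\geq0.25v$. The last term of Loss is at most $0.027\cdot0.51^{m-2}(1+0.51^s)$.

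If $s=1$, then $v=1/(m-0.6)$ and $e(h)+e(k)\leq0.146/\sqrt{m^2-1}\leq0.146v$. The last term of Loss is at most $0.058v$, the worst case being $m=2$. Thus $\mathrm{Loss}\leq0.204v$.

If $s\geq2$, concavity of $x\mapsto x/\sqrt{m-2+x}$ gives
\[e(h)+e(k)\leq\frac{0.146\,s}{\sqrt{N(m-2+s/2)}}\leq\frac{0.146\sqrt2\,s}{\sqrt{N(N-2)}}\leq0.207v.\]
Since $1/v\leq(m+0.4)/2$, the last term of Loss is at most $0.041v$, the worst case again being $m=2$. Thus $\mathrm{Loss}\leq0.248v$.

In both cases $\mathrm{Loss}<\mathrm{Gain}$.\qed

\subsection{Proof of Theorem \ref{thm} and Proposition \ref{prop:CI}}
The $c_p$ are increasing by Proposition \ref{prop:range}, so Propositions \ref{prop:charge} and \ref{prop:reduce} apply. Let $B$ be a block of size $m$. If $m\geq2$ and $h=k=0$, use Proposition \ref{prop:reduce}(b), with $T_m(c_m)=m\gamma$ and either $D(m)>0$ or $f^\pm=\infty$. Otherwise use Proposition \ref{prop:reduce}(a) and \eqref{eq:block}. In both cases
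\[\PP(A_B^+\mid\mathcal G)+\PP(A_B^-\mid\mathcal G)\leq m\gamma.\]
Taking expectations and summing over the blocks bounds the directional FWER by $n\gamma=\alpha$. If all the means are equal, a false declaration occurs exactly when the range of the sample exceeds $d_n$. For $d_n=c_n$ this has probability $\alpha$.

The coverage in Proposition \ref{prop:CI} follows from Section \ref{sec:context}. Tukey's HSD declares $\mu_i>\mu_j$ when $y_i-y_j>c_n$. Every stretch containing such a pair has range greater than $c_n\geq c_p$, so the step-down procedure declares it too.\qed

\subsection{Proof of Proposition \ref{prop:regwq}}
Put $\alpha^*=1.026\,\alpha\leq0.052$. For $\alpha\leq0.05$ and $n\geq40$,
\[1-(1-\alpha)^{p/n}\leq-\frac pn\log(1-\alpha)\leq\frac{p\alpha^*}n,\qquad\alpha\leq\frac{(n-1)\alpha^*}n.\]
So the REGWQ critical values are at least the values \eqref{eq:cp} for $\alpha^*$, and Theorem \ref{thm} bounds the directional FWER by $\alpha^*$.

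If there are no ties, all blocks are singletons. The last assertion of Proposition \ref{prop:block} then improves the bound to $0.97\alpha^*<\alpha$. A general $\mu$ is a limit of vectors without ties that preserve its strict inequalities. A declaration which is a type III error for $\mu$ is false for each of these vectors. Their sampling distributions converge in total variation, so the bound passes to the limit.\qed

\subsection{Proof of Proposition \ref{prop:var}}
Scale so that $\sigma=1$. As $\nu\to\infty$, $\hat\sigma\to1$ in probability and $c_p^\nu\to c_p$. In particular the $c_p^\nu$ increase with $p$ for large $\nu$. Apply Propositions \ref{prop:charge} and \ref{prop:reduce} conditionally on $\hat\sigma$, with the constants $\hat\sigma c_p^\nu$ and with $\mathcal G$ independent of $\hat\sigma$.

By definition, $\EE\,T_m(\hat\sigma c_m^\nu)=m\gamma$. The quantities $\Psi$, $\Lambda$ and $D$ are bounded continuous functions of the constants, and they do not depend on $\mu$. Proposition \ref{prop:block} consists of finitely many strict inequalities between them. These inequalities therefore hold for the averages over $\hat\sigma$ once $\nu$ exceeds some $\nu_0(n,\alpha)$. The proof of Theorem \ref{thm} now applies to the averaged bounds.\qed

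\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Al Mohamad, D., Goeman, J.~J. and van Zwet, E.~W. (2017). An improvement of Tukey's HSD with application to ranking institutions. arXiv:1708.02428.
\item Al Mohamad, D., Goeman, J.~J. and van Zwet, E.~W. (2018). Simultaneous confidence intervals for ranks with application to ranking institutions. arXiv:1812.05507.
\item Al Mohamad, D., van Zwet, E.~W., Solari, A. and Goeman, J.~J. (2021). Simultaneous confidence intervals for ranks using the partitioning principle. \emph{Electron. J. Statist.} 15, 2608--2646.
\item Einot, I. and Gabriel, K.~R. (1975). A study of the powers of several methods of multiple comparisons. \emph{J. Amer. Statist. Assoc.} 70, 574--583.
\item Finner, H. (1999). Stepwise multiple test procedures and control of directional errors. \emph{Ann. Statist.} 27, 274--289.
\item Guo, W. and Romano, J.~P. (2015). On stepwise control of directional errors under independence and some dependence. \emph{J. Statist. Plann. Inference} 163, 21--33.
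\item Hayter, A.~J. and Hsu, J.~C. (1994). On the relationship between stepwise decision procedures and confidence sets. \emph{J. Amer. Statist. Assoc.} 89, 128--136.
\item Hemerik, J. (2026). Multiple testing. arXiv:2606.26781.
\item Hochberg, Y. and Tamhane, A.~C. (1987). \emph{Multiple Comparison Procedures}. Wiley.
\item Karlin, S. (1968). \emph{Total Positivity}, Vol.~I. Stanford University Press.
\item Klein, M., Wright, T. and Wieczorek, J. (2020). A joint confidence region for an overall ranking of populations. \emph{J. R. Statist. Soc.} C 69, 589--606.
\item Mogstad, M., Romano, J.~P., Shaikh, A.~M. and Wilhelm, D. (2024). Inference for ranks with applications to mobility across neighbourhoods and academic achievement across countries. \emph{Rev. Econ. Stud.} 91, 476--518.
\item Ryan, T.~A. (1960). Significance tests for multiple comparison of proportions, variances, and other statistics. \emph{Psychol. Bull.} 57, 318--328.
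\item Shaffer, J.~P. (1980). Control of directional errors with stagewise multiple test procedures. \emph{Ann. Statist.} 8, 1342--1347.
\item Tukey, J.~W. (1953). The problem of multiple comparisons. Manuscript, Princeton University.
\item Welsch, R.~E. (1977). Stepwise multiple comparison procedures. \emph{J. Amer. Statist. Assoc.} 72, 566--575.
\end{list}
\end{document}
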